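\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}

\title{The Competition Complexity of Gross Substitutes Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many independent copies of a market's buyers does an online seller need in order to obtain a $1-\eps$ fraction of the expected optimal welfare of one copy? For a single item, the answer is $\Theta(\log\log 1/\eps)$ if the price may change between copies and $\Theta(\log 1/\eps)$ if it may not. For combinatorial auctions, the best bounds in the literature are $O(\log 1/\eps)$ and $O(1/\eps)$.

We determine both quantities for buyers with gross substitutes valuations and any number of items. With one price vector per copy, the answer is $\Theta(\log(1/\eps)/\log\log(1/\eps))$, and no online algorithm does asymptotically better, even with two i.i.d.\ buyers. So convergence to the offline optimum is faster than exponential, but the doubly exponential rate of the single-item problem is lost. With static prices, the answer is $\Theta(\log 1/\eps)$: on $k$ copies, one price vector obtains a $1-2^{-k}$ fraction of the optimum.
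\end{abstract}

\section{Introduction}

A seller who posts prices gives up welfare compared with one who collects all bids before allocating. Prophet inequalities measure this loss. Competition complexity, in the tradition of Bulow and Klemperer~\cite{BK}, asks how many additional buyers make up for it.

Brustle, Correa, D\"utting, Ezra, Feldman and Verdugo~\cite{B24} answered this question for one item. If the seller meets $k$ independent copies of the buyers and sets one price per copy, the loss decays doubly exponentially in $k$. With a static price it decays exponentially. For combinatorial auctions with submodular or XOS buyers, they bounded the relative loss by $2^{-k}$ and $1/(k+1)$, respectively. They asked whether the single-item rates carry over, and whether static and dynamic prices can be separated.

We answer these questions for gross substitutes valuations~\cite{KC}. This is the standard domain for item pricing, since it guarantees that Walrasian prices exist. It contains additive, unit-demand, assignment and weighted matroid rank valuations~\cite{PL}.

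\subsection{The Model}

There are $m$ items and $n$ buyers, whose valuations are drawn independently from known distributions. The online seller has one unit of each item and meets $k$ independent copies of the buyers, one copy after another. Each copy is a \emph{block}. The benchmark is the expected optimal welfare of a single block. The \emph{$(1-\eps)$-competition complexity} of a class of algorithms is the number of blocks it needs to guarantee a $1-\eps$ fraction of this benchmark.

We consider general online algorithms and the two kinds of anonymous item prices of~\cite{B24}. \emph{Block-consistent} prices may change only between blocks, and \emph{static} prices never change.

\subsection{Our Contribution}

\noindent{\bf Main Result 1 (Theorem~\ref{thm:block}):} For gross substitutes buyers, the $(1-\eps)$-competition complexity is $\Theta(\log(1/\eps)/\log\log(1/\eps))$, both for block-consistent prices and for general online algorithms.

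\medskip
The prices are drawn before the first buyer arrives. They use only two statistics per item and do not depend on the arrival order. The lower bound needs only two i.i.d.\ buyers with partition matroid rank valuations. These valuations are submodular, so doubly exponential convergence is also impossible for submodular and XOS auctions. This answers that question of~\cite{B24} in the negative.

\medskip
\noindent{\bf Main Result 2 (Theorem~\ref{thm:static}):} For gross substitutes buyers, static prices obtain a $1-2^{-k}$ fraction of the benchmark on $k$ blocks. Their $(1-\eps)$-competition complexity is $\Theta(\log 1/\eps)$.

\medskip
This is the guarantee that~\cite{B24} proved for a static price on one item. As in their result, the seller may randomize when a buyer is indifferent. The table summarizes the bounds.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
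 & Block-consistent prices & Static prices\\\hline
One item~\cite{B24} & $\Theta(\log\log 1/\eps)$ & $\Theta(\log 1/\eps)$\\
Gross substitutes, by~\cite{B24} & $O(\log 1/\eps)$ & $O(1/\eps)$\\
Gross substitutes, this paper & $\Theta\big(\frac{\log 1/\eps}{\log\log 1/\eps}\big)$ & $\Theta(\log 1/\eps)$
\end{tabular}
\end{center}

\subsection{Our Techniques}

The usual analysis of posted prices~\cite{FGL,DFKL} credits an item with its price if it is sold, and with some buyer utility while it is unsold. That analysis also applies to the ex-ante relaxation, and for this reason it cannot give more than exponential convergence. Indeed, if $n$ buyers each value one item at $1$ with probability $1/n$, the relaxation has value $1$, but with probability about $e^{-k}$ nobody in $k$ blocks wants the item.

We instead credit an item with utility in every block, including the blocks after it is sold. The credit depends on the reservation price of the item's owner in that block's optimal allocation, measured in a run from which the item is missing. Substitutability shows that the buyers' actual utilities cover all these credits at once. We then give each item a random discount, such that the discount in one block is the derivative of the discount in the previous block. Each block's lost revenue is paid for by the previous block's credit. After $\ell$ blocks, only an $\ell$-fold integral of size $1/(\ell+1)!$ remains. A short initial phase pays for the randomness in the valuations.

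For the lower bound, each buyer has a small capacity on sparse groups of items, which occur at many nested scales. The prophet sees how the two buyers' groups nest and allocates everything. Online, the groups of successive buyers close in on a small set that nobody could serve.

For static prices, we use the fact that selling one item can only increase the demand for the others. Survival probabilities are therefore submultiplicative over blocks, and a fixed point argument calibrates them for all items simultaneously.

\subsection{Extensions}

The main step of the upper bound needs no distributional assumptions. This yields a prior-free result with a sharp leading constant.

\medskip
\noindent{\bf Additional Result (Theorem~\ref{thm:free}):} Suppose an adversary chooses blocks of matroid rank buyers, each of which could obtain value from all $m$ items. Then $(1+o(1))\ln(1/\eps)/\ln\ln(1/\eps)$ blocks are necessary and sufficient for welfare $(1-\eps)m$.

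\medskip
Some questions are not settled here. The two bounds of Theorem~\ref{thm:block} differ by a factor of $4$. Our static prices come from Brouwer's theorem, and we give no efficient algorithm for them. Our upper bounds use substitutability and make no claim about general submodular buyers.

\subsection{Related Work}

The closest work is~\cite{B24}, which extends the i.i.d.\ analysis of~\cite{B22}. Ezra and Garbuz treat a single item with correlated values~\cite{EG1} and in random order~\cite{EG2}, and Azar and Biran~\cite{AB} treat minimization. Competition complexity for revenue in offline multi-item auctions is studied in~\cite{EFFTW,BW}. With a single block, posted prices achieve the optimal ratio $1/2$ for XOS buyers~\cite{FGL,DFKL}. Constant ratios are known for subadditive buyers~\cite{CC,KMRS}.

Our random discounts descend from \textsc{Ranking}~\cite{KVV} and its vertex-weighted version~\cite{AGKM}. Comparing with a run in which one item is missing is the central step in the analyses of~\cite{DJK,EFFS}, and Hathcock et al.~\cite{HJPSZ} extended \textsc{Ranking} to matroid rank buyers. Our initial phase adapts the geometric discounts of~\cite{B24}. Choosing a static price through its probability of sale goes back to Samuel-Cahn~\cite{SC}; see also~\cite{CDL}. Fixed points were used to find item prices in~\cite{CCFPW}.

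\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and basic lemmas. Section~\ref{sec:block} treats block-consistent prices and the general lower bound, and Section~\ref{sec:static} treats static prices. Section~\ref{sec:ext} gives the prior-free extension. Appendix~\ref{app:ties} handles ties.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Gross Substitutes.}
Let $M$ be a set of $m$ items. We write $x^+=\max(x,0)$, and $p(S)=\sum_{j\in S}p_j$ for a vector $p$. A valuation is a monotone function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. Prices lie in $[0,\infty]^M$, and an unavailable item has price $\infty$. The utility at prices $p$ is $u_v(p)=\max_S\,(v(S)-p(S))$, and the maximizers are the \emph{demanded} bundles.

The valuation $v$ is \emph{gross substitutes} if, whenever $p\le p'$ and $D$ is demanded at $p$, some bundle demanded at $p'$ contains $\{j\in D:p_j=p'_j\}$. All valuations below have this property.

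\paragraph{The Competition Complexity Benchmark.}
An instance is a product distribution $F=F_1\times\dots\times F_n$ over valuation profiles, with $\E[v_i(M)]<\infty$. For a profile $v$, let $\OPT(v)$ be the largest value of $\sum_i v_i(O_i)$ over partitions $(O_1,\dots,O_n)$ of $M$. Put $W=\E[\OPT(v)]$.

An online algorithm meets $k$ independent profiles drawn from $F$. Within each block the buyers arrive in the order $1,\dots,n$. Each buyer irrevocably receives a bundle of the remaining items. The total value of these bundles is the welfare $\ALG$.

\begin{definition}
The $(1-\eps)$-competition complexity of a class of algorithms is the least $k$ such that, for every instance and every $k'\ge k$, some algorithm in the class has $\E[\ALG]\ge(1-\eps)W$ on $k'$ blocks.
\end{definition}

\paragraph{Classes of Prices.}
Under posted prices, each buyer takes a demanded bundle of the remaining items. Welfare is then revenue plus the buyers' total utility. Block-consistent prices use one price vector per block, and static prices use one vector throughout.

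Our block-consistent prices work however buyers break ties, provided that they do so based on the past and present only. With static prices, the seller may fix a lottery over the demanded bundles, depending on the buyer's index $i$, her valuation and the remaining items. The lottery is the same in every block. Randomization at ties is needed already for one item~\cite[Appendix A]{B24}.

\paragraph{Reservation Prices.}
For an item $j$ and prices $p$, let
\[
u^{\rm in}=\max_{S\ni j}\big(v(S)-p(S\setminus\{j\})\big),\qquad
u^{\rm out}=\max_{S\not\ni j}\big(v(S)-p(S)\big).
\]
The \emph{reservation price} is $\pi_j(v,p)=u^{\rm in}-u^{\rm out}$. It is nonnegative by monotonicity and does not depend on $p_j$. Since $u_v(p)=\max(u^{\rm in}-p_j,u^{\rm out})$, item $j$ lies in some demanded bundle if and only if $p_j\le\pi_j(v,p)$. It lies in all of them if the inequality is strict.

\begin{lemma}\label{lem:res}
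(a) If $p\le p'$, then $\pi_j(v,p)\le\pi_j(v,p')$.

(b) For every $p$ and $S\subseteq M$, we have $u_v(p)\ge v(S)-\sum_{j\in S}\pi_j(v,p)$.
\end{lemma}
\begin{proof}
(a) Set the $j$th coordinate of both vectors to $z=\pi_j(v,p)$. Item $j$ is in a demanded bundle at the first vector, and hence at the second. So $z\le\pi_j(v,p')$.

(b) Lower the prices of the items of $S$ to zero, one at a time. The step for $j$ raises the utility by at most the current reservation price of $j$, which is at most $\pi_j(v,p)$ by (a). The final utility is at least $v(S)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Run the same buyers at the same prices twice, starting from sets of items $A'\subseteq A$. If all demanded bundles are unique, then at every moment the items remaining in the run from $A'$ also remain in the run from $A$.
\end{lemma}
\begin{proof}
Suppose the first buyer takes $D$ from $A$ and $D'$ from $A'$. Passing from $A$ to $A'$ raises only prices outside $A'$, so $D\cap A'\subseteq D'$. Hence $A'\setminus D'\subseteq A\setminus D$, and the claim follows by induction.
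\end{proof}

\paragraph{Supported Vectors.}
A profile \emph{supports} $a\in\mathbb{R}^M_{\ge0}$ if there is a partition $(O_i)$ of $M$ such that $v_i(S)\ge a(S)$ for all $i$ and all $S\subseteq O_i$. We call $i$ the \emph{owner} of the items in $O_i$.

Gross substitutes valuations are submodular~\cite{GS}; this is also Lemma~\ref{lem:res}(a) for prices in $\{0,\infty\}$. Fix an order on $M$, and take the first optimal partition for $v$ in a fixed enumeration. Let $a_j(v)$ be the marginal value of $j$ to its owner, given the earlier items of her bundle. By submodularity $v$ supports $a(v)$, and $\sum_j a_j(v)=\OPT(v)$. Define
\[
\mu_j=\E[a_j],\qquad \sigma_j=\E[(a_j-\mu_j)^+]=\E[(\mu_j-a_j)^+].
\]
Then $W=\sum_j\mu_j$. The next lemma is the standard utility bound of~\cite{FGL}.

\begin{lemma}\label{lem:util}
Suppose that throughout some block the price of each remaining item $j$ is at most a constant $\bar p_j$. Let $s_j$ be the probability that $j$ is unsold at the end of that block. Then the expected total utility of the block's buyers is at least $\sum_j s_j\,\E[(a_j-\bar p_j)^+]$.
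\end{lemma}
\begin{proof}
The set $A$ that buyer $i$ finds is independent of her valuation. Complete her valuation to a profile using fresh samples, and let $O_i$ and $a$ be the bundle and vector of that profile. She could buy $\{j\in O_i\cap A:a_j>\bar p_j\}$. Her expected utility is therefore at least
$\sum_j\Pr[j\in A]\,\E[(a_j-\bar p_j)^+\mathbf 1[j\in O_i]]$.
Use $\Pr[j\in A]\ge s_j$ and sum over $i$.
\end{proof}

\section{Block-Consistent Prices}\label{sec:block}

\begin{theorem}\label{thm:block}
For gross substitutes buyers, the $(1-\eps)$-competition complexities of block-consistent prices and of general online algorithms both lie between
\[
\Big(\frac14-o(1)\Big)\frac{\ln(1/\eps)}{\ln\ln(1/\eps)}
\quad\text{and}\quad
\big(1+o(1)\big)\frac{\ln(1/\eps)}{\ln\ln(1/\eps)}
\qquad\text{as }\eps\to0.
\]
\end{theorem}

\noindent{\it Warm-up: two blocks.} Suppose both blocks support the all-ones vector. Give an item a uniform $y\in[0,1]$, and price it at $1-y^2/2$ in the first block and $1-y$ in the second. Let $1-c_t$ be the reservation price of its owner in block $t$, in the run without this item, and assume $c_t\ge0$.

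Relative to a revenue of $1$, a sale in the first block loses $y^2/2$, which costs at most $1/6$ in expectation. A sale in the second block loses $y$. It requires $y^2/2\le c_1$, so it costs at most $c_1$. The item stays unsold only if $y\le c_2$, which costs at most $c_2$. We will see that the buyers' utilities repay $c_1+c_2$, for all items simultaneously. The welfare is thus at least $5/6$ per item.

\subsection{Random Discounts}

Fix $\ell\ge1$. For $t=1,\dots,\ell+1$ and $y\in[0,1]$, let
\[
h_t(y)=\frac{y^{\ell+1-t}}{(\ell+1-t)!}.
\]
Then $h_{\ell+1}=1$ and $\int_0^1h_1=1/(\ell+1)!$. For $t\le\ell$, the function $h_t$ is strictly increasing, $h_t(0)=0$, and $h_t'=h_{t+1}$.

\begin{lemma}\label{lem:disc}
Let $R$ be the set of available items, and let $\mu_j>0$ for $j\in R$ be arbitrary numbers. Fix any $\ell$ blocks of buyers, where block $t$ supports $a^t$. Draw $y_j\in[0,1]$ uniformly and independently, and price $j$ at $\mu_j(1-h_t(y_j))$ in block $t$. Then the expected welfare is at least
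\[
\sum_{j\in R}\Big(\Big(1-\frac1{(\ell+1)!}\Big)\mu_j-\sum_{t=1}^{\ell}(\mu_j-a^t_j)^+\Big)^+.
\]
\end{lemma}

\begin{proof}
In each block the prices are independent and atomless. So almost surely no buyer is indifferent between two distinct subsets of $R$, and all demands below are unique.

For $j\in R$, consider the \emph{run without $j$}. It has the same buyers and prices but starts from $R\setminus\{j\}$. Let $\pi_{t,j}$ be the reservation price for $j$ of its owner in block $t$, at the prices and remaining items she faces in that run. These numbers do not depend on $y_j$.

\emph{Utility.} Consider buyer $i$ of block $t$. Let $p$ be the prices she faces in the actual run, with $\infty$ on unavailable items. By Lemma~\ref{lem:mono}, she finds a subset of these items in the run without $j$. So Lemma~\ref{lem:res}(a) gives $\pi_j(v_i,p)\le\pi_{t,j}$ for all $j\in O_i\cap R$. Apply Lemma~\ref{lem:res}(b) to $S=\{j\in O_i\cap R:a^t_j>\pi_{t,j}\}$ and use $v_i(S)\ge a^t(S)$. This gives
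\[
u_{v_i}(p)\ge\sum_{j\in O_i\cap R}(a^t_j-\pi_{t,j})^+ .
\]
The sum includes items that were sold before she arrived. Let $\mathrm{Rev}_j$ be the revenue from $j$. Summing over all buyers,
\begin{equation}\label{eq:credit}
\ALG\ge\sum_{j\in R}C_j,\qquad\text{where}\quad C_j=\mathrm{Rev}_j+\sum_{t=1}^\ell(a^t_j-\pi_{t,j})^+\ge0 .
\end{equation}

\emph{Revenue.} Fix $j$ and all discounts except $y=y_j$. Let $\tau(y)$ be the block in which $j$ is sold, with $\tau=\ell+1$ if it is never sold. In both cases $\mathrm{Rev}_j=\mu_j(1-h_{\tau}(y))$. Put $c_t=(1-\pi_{t,j}/\mu_j)^+$.

Suppose $\tau(y)=t+1$ with $1\le t\le\ell$. Up to the end of block $t$ nobody buys $j$, so the purchases agree with those in the run without $j$. The owner of $j$ in block $t$ therefore has reservation price $\pi_{t,j}$ and declines the item. Hence $\mu_j(1-h_t(y))\ge\pi_{t,j}$, which implies $h_t(y)\le c_t$. Consequently
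\[
\int_0^1h_{t+1}(y)\,\mathbf 1[\tau(y)=t+1]\,dy\le\int_0^1h_t'(y)\,\mathbf 1[h_t(y)\le c_t]\,dy\le c_t .
\]
The case $\tau=1$ contributes at most $\int_0^1h_1$ to $\int_0^1 h_{\tau(y)}(y)\,dy$. Thus
\[
\E_y[\mathrm{Rev}_j]\ge\Big(1-\frac1{(\ell+1)!}\Big)\mu_j-\sum_{t=1}^\ell(\mu_j-\pi_{t,j})^+ .
\]
Finally, $(\mu_j-\pi_{t,j})^+\le(\mu_j-a^t_j)^++(a^t_j-\pi_{t,j})^+$. Therefore
\[
\E[C_j]\ge\Big(1-\frac1{(\ell+1)!}\Big)\mu_j-\sum_{t=1}^\ell(\mu_j-a^t_j)^+.
\]
Together with $C_j\ge0$ and~\eqref{eq:credit}, this proves the lemma.
\end{proof}

\subsection{Paying for Uncertainty}

On random blocks, the error term of Lemma~\ref{lem:disc} has expectation $\ell\sigma_j$ for each item that is still available. We collect this amount in advance, using only $O(\log\ell)$ blocks.

\begin{proposition}\label{prop:upper}
Let $\ell\ge1$ and $k=\ell+\lceil\log_2\ell\rceil+1$. For every instance there are block-consistent prices on $k$ blocks with $\E[\ALG]\ge(1-1/(\ell+1)!)\,W$.
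\end{proposition}

\begin{proof}
Withhold the items with $\mu_j=0$, which contribute nothing to $W$. Let $r=\lceil\log_2\ell\rceil+1$, and define
\[
D_j=\min(\mu_j,\ell\sigma_j),\qquad d_{1,j}=0,\qquad d_{t,j}=2^{t-r-1}D_j\quad(2\le t\le r+1).
\]
In block $t\le r$, price $j$ at $\mu_j-d_{t,j}\ge0$. In the last $\ell$ blocks, use the prices of Lemma~\ref{lem:disc}.

For every $t\le r$,
\begin{equation}\label{eq:gain}
\E[(a_j-\mu_j+d_{t,j})^+]\ge d_{t+1,j}-d_{t,j}.
\end{equation}
For $t=1$, the left side is $\sigma_j\ge2^{1-r}D_j=d_{2,j}$. For $t\ge2$, it is at least $d_{t,j}=d_{t+1,j}-d_{t,j}$.

Let $s_{t,j}$ be the probability that $j$ is unsold after block $t$, with $s_{0,j}=1$. By Lemma~\ref{lem:util} and~\eqref{eq:gain}, the expected welfare of the first $r$ blocks is at least
\[
\sum_j\sum_{t=1}^r\Big((s_{t-1,j}-s_{t,j})(\mu_j-d_{t,j})+s_{t,j}(d_{t+1,j}-d_{t,j})\Big)
=\sum_j\Big((1-s_{r,j})\mu_j+s_{r,j}D_j\Big).
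\]

The set remaining after block $r$ is independent of the later valuations and of the $y_j$. Apply Lemma~\ref{lem:disc} to it, with $a^t$ the vector $a(v)$ of the corresponding block. Write $\gamma=1-1/(\ell+1)!$. By Jensen's inequality, the expected welfare of the last $\ell$ blocks is at least
\[
\sum_js_{r,j}(\gamma\mu_j-\ell\sigma_j)^+\ge\sum_js_{r,j}(\gamma\mu_j-D_j).
\]
The two phases together give at least $\gamma\sum_j\mu_j=\gamma W$.
\end{proof}

The proof works if each block has its own fixed arrival order, unknown to the seller. When the orders are known, some fixed choice of the $y_j$ does at least as well as the average, so deterministic prices suffice.

\subsection{A Lower Bound for All Online Algorithms}

\begin{proposition}\label{prop:lower}
For every $k\ge1$ there is an instance with two i.i.d.\ buyers, whose valuations are rank functions of partition matroids, such that every online algorithm on $k$ blocks has
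\[
\E[\ALG]<\Big(1-\tfrac14(4k)^{-4k}\Big)W .
\]
\end{proposition}

\begin{proof}
Let $N=2k$ be the number of arrivals, and set
\[
b=4N^2,\qquad \rho=N/b,\qquad \delta=b^{-N}=(4k)^{-4k},\qquad L=4b^N .
\]

\emph{The instance.} A \emph{position} is a pair $(t,r)\in[N]\times[L]$, and positions are ordered lexicographically. An item $x$ assigns a digit $x_{t,r}\in[b]$ to every position, so $m=b^{NL}$.

A buyer's type is a uniformly random pair $\theta=(r,c)\in[L]\times[b]$. Let $\lambda_\theta(x)$ be the least $t$ with $x_{t,r}=c$. If there is none, $x$ is \emph{free} for $\theta$. Otherwise, the position $(\lambda_\theta(x),r)$ is the \emph{mark} of $x$. The \emph{group} of $x$ consists of all items that agree with $x$ up to and including its mark. These items have the same mark, so the groups partition the non-free items. Define
\[
v_\theta(S)=|\{x\in S:x\text{ is free for }\theta\}|+\sum_{\text{groups }G}\min\big(|S\cap G|,\lfloor\rho|G|\rfloor\big).
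\]
This is a partition matroid rank function, and so it is gross substitutes~\cite{PL}.

\emph{The prophet.} Let the two types be $\theta=(r,c)$ and $\theta'=(r',c')$, with $r\ne r'$. Give each item to a buyer for whom it is free, if there is one. Otherwise give it to the buyer whose mark comes first.

Consider a group $G$ of $\theta$, with mark $P$. Any item of $G$ given to $\theta$ has the digit $c'$ at some position $(t,r')$ after $P$. There are at most $N$ such positions, and their digits are unrestricted within $G$. So $\theta$ receives at most $N|G|/b=\rho|G|$ items of $G$. The same holds for $\theta'$. Every item thus contributes one unit of welfare. Since $r\neq r'$ with probability $1-1/L$,
\begin{equation}\label{eq:W}
W\ge(1-\delta/4)\,m .
\end{equation}

\emph{The online algorithm.} Let $\theta_s=(r_s,c_s)$ be the type of the $s$th arrival. Within her bundle, choose a set $I_s$ that respects her group capacities and whose size equals her value. We can choose $I_s$ as a function of $\theta_1,\dots,\theta_s$ and the algorithm's randomness. The sets $I_s$ are disjoint and $\ALG=\sum_s|I_s|$. Define
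\[
T_s=\{x:\lambda_{\theta_t}(x)=t\text{ for all }t\le s\}.
\]

Membership in $T_s$ fixes the digits at the $s$ distinct positions $(t,r_t)$, so $|T_s|\le mb^{-s}$. Moreover, it depends only on positions up to $(s,r_s)$, which is the $\theta_s$-mark of every item of $T_s$. Hence $T_s$ is a union of groups of $\theta_s$, and
\[
|I_s\cap T_s|\le\rho\,mb^{-s}.
\]
An item $x\in T_s$ belongs to $T_N$ only if $c_t=x_{t,r_t}$ for every $t>s$. Given the history up to arrival $s$, this has probability $b^{-(N-s)}$. Therefore
\begin{equation}\label{eq:taken}
\sum_{s=1}^N\E|I_s\cap T_N|\le N\rho\,m\delta=m\delta/4 .
\end{equation}

The indices $r_1,\dots,r_N$ are distinct with probability at least $1-N^2/(2L)\ge7/8$. In that case the conditions defining $T_N$ involve disjoint sets of positions, and
\[
|T_N|=m\prod_{t=1}^N\frac1b\Big(1-\frac1b\Big)^{t-1}\ge m\delta\Big(1-\frac{N^2}{2b}\Big)=\frac78\,m\delta .
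\]
So $\E|T_N|\ge\frac34m\delta$. Since $\ALG\le m-|T_N|+\sum_s|I_s\cap T_N|$, inequalities~\eqref{eq:taken} and~\eqref{eq:W} give
\[
\E[\ALG]\le(1-\delta/2)\,m<(1-\delta/4)^2m\le(1-\delta/4)\,W.\qedhere
\]
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $\ell\ge1$ be least with $(\ell+1)!\ge1/\eps$. By Stirling's formula, $\ell=(1+o(1))\ln(1/\eps)/\ln\ln(1/\eps)$. Proposition~\ref{prop:upper} uses $\ell+O(\log\ell)$ blocks, and further blocks can be ignored. Conversely, by Proposition~\ref{prop:lower}, $k$ blocks can suffice only if $(4k)^{4k}>1/(4\eps)$. This is the stated lower bound.
\end{proof}

\section{Static Prices}\label{sec:static}

\begin{theorem}\label{thm:static}
For every $k\ge1$ and every instance with gross substitutes buyers, there are static prices on $k$ blocks with $\E[\ALG]\ge(1-2^{-k})W$. The $(1-\eps)$-competition complexity of static prices is $\Theta(\log1/\eps)$.
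\end{theorem}

The lower bound is the single-item result of~\cite[Theorem 2]{B24}: a static price needs $\Omega(\log 1/\eps)$ blocks, even for atomless value distributions. For the upper bound, we first show that an item with a short expected lifetime is unlikely to survive all $k$ blocks.

\begin{lemma}\label{lem:seq}
Let $s_1,\dots,s_k\in[0,1]$ satisfy $s_{t+u}\le s_ts_u$ whenever $t+u\le k$. If $\sum_{t=1}^ks_t\le1-2^{-k}$, then $s_k\le2^{-k}$.
\end{lemma}
\begin{proof}
Suppose $z=s_k^{1/k}>1/2$. Then every $s_t$ is positive. Put $b_t=\ln(s_t/z^t)$ and $B_t=b_1+\dots+b_t$. The sequence $(b_t)$ is subadditive and $b_k=0$.

For $t<k$, summing $b_{t+1}\le b_u+b_{t+1-u}$ over $u\le t$ gives $t\,b_{t+1}\le2B_t$. If $B_t<0$ for some $t<k$, then $b_{t+1}<0$ and $B_{t+1}<0$, and repeating this gives $b_k<0$. Hence $B_t\ge0$ for all $t<k$, and also for $t=k$ because $b_k=0$.

As $z^t$ is nonincreasing, summation by parts gives $\sum_tz^tb_t\ge0$. Thus
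\[
\sum_{t=1}^ks_t=\sum_{t=1}^kz^te^{b_t}\ge\sum_{t=1}^kz^t(1+b_t)\ge\sum_{t=1}^kz^t>1-2^{-k},
\]
a contradiction.
\end{proof}

To avoid ties, we begin with a perturbed market. Given a vector $q$ and $\eta\in(0,1]$, each arriving buyer sees the prices $q_j+\eta\xi_j$. Here the $\xi_j\in[0,1]$ are uniform and independent across items and arrivals. Fix $Q>0$ with $\sum_i\Pr[v_i(M)\ge Q]<2^{-k}$.

\begin{lemma}\label{lem:pert}
For every $\eta\in(0,1]$ there is $q\in[0,Q]^M$ whose perturbed market has expected welfare at least $(1-2^{-k})W-m\eta$.
\end{lemma}
\begin{proof}
Let $s_{t,j}(q)$ be the probability that $j$ is unsold after $t$ blocks. For fixed $q$, almost surely every buyer has a unique demand from every set of items. The purchases are then constant in a neighborhood of $q$. By dominated convergence, $s_{t,j}$ is continuous.

Condition on the first $t$ blocks, and suppose that $j$ is unsold. By Lemma~\ref{lem:mono}, $j$ survives the next $u$ blocks only if it would also survive them with all of $M$ available. The blocks are independent and identically distributed, so
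\begin{equation}\label{eq:submult}
s_{t+u,j}(q)\le s_{t,j}(q)\,s_{u,j}(q).
\end{equation}

Let $f_j(q)=1-2^{-k}-\sum_{t=1}^ks_{t,j}(q)$. If $q_j=Q$, then only a buyer with $v_i(M)\ge Q$ can buy $j$. In that case $s_{1,j}(q)>1-2^{-k}$ and $f_j(q)<0$. By Brouwer's theorem, the map sending $q$ to the projection of $q+f(q)$ onto $[0,Q]^M$ has a fixed point $q$. There, $q_j<Q$ for every $j$, and so
\begin{equation}\label{eq:fix}
\sum_{t=1}^ks_{t,j}(q)\ge1-2^{-k},\qquad\text{with equality if }q_j>0 .
\end{equation}

If $q_j>0$, then~\eqref{eq:submult}, \eqref{eq:fix} and Lemma~\ref{lem:seq} show that $j$ is sold with probability at least $1-2^{-k}$. The expected revenue is therefore at least $(1-2^{-k})\sum_jq_j$. By Lemma~\ref{lem:util} and~\eqref{eq:fix}, the expected utility is at least
\[
\sum_j\sum_{t=1}^ks_{t,j}(q)\,\E[(a_j-q_j-\eta)^+]\ge(1-2^{-k})\sum_j(\mu_j-q_j-\eta).
\]
Adding the two bounds proves the lemma.
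\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Let $\eta\to0$ in Lemma~\ref{lem:pert}. By Lemma~\ref{lem:limit} in Appendix~\ref{app:ties}, some static price vector, with lotteries at ties, has expected welfare at least $(1-2^{-k})W$. So $\lceil\log_2(1/\eps)\rceil$ blocks suffice, which matches the lower bound quoted above.
\end{proof}

\section{A Prior-Free Extension}\label{sec:ext}

Call a block of matroid rank buyers \emph{perfect} if its optimal welfare is $m$. In this section an oblivious adversary chooses $k$ perfect blocks, which may be unrelated to each other. The seller knows only $M$ and $k$, and sees where each block begins.

\begin{theorem}\label{thm:free}
Random block-consistent prices obtain expected welfare at least $(1-1/(k+1)!)\,m$ on any $k$ perfect blocks. No online algorithm guarantees more than $(1-\frac12(2k)^{-k})\,m$ for all $m$.
\end{theorem}
\begin{proof}
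In an optimal partition of a perfect block, every bundle is independent in its owner's matroid. So the block supports the all-ones vector. The first claim is Lemma~\ref{lem:disc} with $\ell=k$ and $\mu_j=1$.

For the second claim, let $b=2k$, $m=b^k$ and $T_0=M$. For $t=1,\dots,k$, let $T_t$ be a uniformly random subset of $T_{t-1}$ of size $mb^{-t}$. Block $t$ has two buyers, who arrive with the valuations
\[
S\mapsto\min\big(|S\cap T_{t-1}|,\;mb^{-t}\big)\qquad\text{and then}\qquad S\mapsto|S\setminus T_t| .
\]
Giving $T_t$ to the first buyer and the rest to the second shows that the block is perfect.

The single item of $T_k$ is worthless to every second buyer. The first buyer of block $t$ gets value from at most $mb^{-t}$ items of $T_{t-1}$, chosen before $T_t$ is revealed. They include the item of $T_k$ with probability at most $1/b$. That item therefore contributes at most $k/b=1/2$ in expectation, and $\E[\ALG]\le m-\frac12$. Some realization of the blocks satisfies this bound as well.
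\end{proof}

Both losses are $k^{-(1+o(1))k}$. Hence the number of blocks needed for welfare $(1-\eps)m$ is $(1+o(1))\ln(1/\eps)/\ln\ln(1/\eps)$.

\appendix
\section{Dealing with Ties}\label{app:ties}

\begin{lemma}\label{lem:limit}
Take a sequence $\eta\to0$ and vectors $q^\eta\in[0,Q]^M$. Along some subsequence, the expected welfare of the perturbed markets converges to that of a static price vector $q$ with lotteries at ties.
\end{lemma}
\begin{proof}
For $S\subseteq A\subseteq M$, let $\chi^\eta_{i,A,S}(v)$ be the probability, over the perturbation, that buyer $i$ with valuation $v$ takes $S$ when $A$ remains. For each $\eta$ these are finitely many functions with values in $[0,1]$. Pass to a subsequence along which $q^\eta\to q$ and each $\chi^\eta_{i,A,S}$ converges weakly in $L^2(F_i)$ to some $\chi_{i,A,S}$. Because the functions are uniformly bounded, their integrals against any integrable function also converge.

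For almost every $v$, the numbers $\chi_{i,A,S}(v)$ are nonnegative and sum to one over $S$. If $v$ does not demand $S$ from $A$ at prices $q$, then $\chi^\eta_{i,A,S}(v)=0$ for all small enough $\eta$. By dominated convergence, $\chi_{i,A,S}$ vanishes at almost every such $v$. So $\chi$ defines a lottery over the bundles demanded at $q$.

The set of remaining items evolves as a finite Markov chain. Its transition probabilities are $\E[\chi^\eta_{i,A,S}(v_i)]$, and its expected rewards are sums of the numbers $\E[\chi^\eta_{i,A,S}(v_i)\,v_i(S)]$. The expected welfare is a fixed polynomial in these finitely many numbers. Each converges to its counterpart for $\chi$, since $v_i(M)$ is integrable.
\end{proof}

\end{document}
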